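\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ii}{{\mathrm i}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{SPLIT with a growing number of factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kifer's sum-product limit theorem (SPLIT) gives asymptotic normality of
\[
N^{-1/2}\sum_{n=1}^N\big(X_1(q_1(n))\cdots X_\ell(q_\ell(n))-a_1\cdots a_\ell\big)
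\]
for a fixed number $\ell$ of bounded, exponentially $\alpha$-mixing stationary processes with means $a_j$. We let $\ell$ grow with $N$ and find the exact range in which the theorem survives. The $X_j$ come from a finite family and are scaled so that $EX_j^2=1$, and the $q_j$ are arbitrary increasing sequences separated by superlogarithmic gaps. The threshold lies where the entropy $\sum_{j\le\ell}E(X_j^2\ln X_j^2)$ reaches $\ln N$. We obtain a necessary and sufficient condition and describe the critical window. The result holds for $\ell=o(N)$, which is optimal for general $q_j$, and for all $\ell$ when $q_j(n)=jn$. In the latter case we also obtain stable limits beyond the threshold.
\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

The sum-product limit theorem of \cite{Ki} is the central limit counterpart of the polynomial ergodic theorem of \cite{Be}. It says that
\begin{equation}\label{1.1}
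S_N=\frac1{\sqrt N}\sum_{n=1}^N\Big(\prod_{j=1}^\ell X_j(q_j(n))-\prod_{j=1}^\ell a_j\Big),\qquad a_j=EX_j(0),
\end{equation}
is asymptotically normal when the $X_j$ are bounded, stationary and exponentially $\alpha$-mixing, $q_1$ is linear, and each $q_{j+1}$ grows much faster than $q_j$. Kifer and Varadhan \cite{KV} covered $q_j(n)=jn$, more general functions than products, and weaker mixing. General polynomials and polynomial arrays were treated in \cite{HK} and \cite{Ha2}, and nearly optimal rates were obtained in \cite{Ha1} and \cite{HL}. In all these works $\ell$ is fixed.

In this paper we determine how large $\ell=\ell_N$ can be. In terms of multiple recurrence, we ask how long a pattern of returns may be if the number of its occurrences is to have Gaussian fluctuations. Here is a special case of the answer. Let $X$ be a nonconstant process as above with mean $a$ and $EX^2(0)=1$. Let $h$ and $s^2$ be the mean and the variance of $\ln X^2(0)$ under the measure $X^2(0)\,dP$. Then for any sequence $\ell=\ell_N\to\infty$,
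\[
\frac1{\sqrt N}\sum_{n=1}^N\big(X(n)X(2n)\cdots X(\ell n)-a^\ell\big)\Rightarrow\cN(0,1)
\quad\text{if and only if}\quad
\frac{\ln N-\ell h}{1+s\sqrt\ell}\to+\infty .
\]
The general theorem allows different processes $X_j$ and imposes no algebraic structure on the $q_j$, so two summands may share all but one of their factors. We also show that the variance cannot degenerate once there are two nonconstant factors.

For sums of \emph{independent} products a transition of this kind is known. It was found for the random energy model in \cite{BKL}, and for general random exponentials and products in \cite{BBM}, \cite{Kh}, \cite{CM} and \cite{Ka1}. The form of the critical window for independent summands appears in \cite{Ka2}. Progressions of growing length in independent random sets were counted in \cite{BYZ} and \cite{BAKL}. In \eqref{1.1} both the factors and the summands are dependent. Near the threshold the variance of a summand comes from an event of probability $N^{-1+o(1)}$, and an exact criterion leaves no room to lose powers of $\ell$ or $\ln N$.

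We start from the splitting lemma of \cite{Ki} and, as in \cite{KV}, decompose each product according to its last factor. The coefficients of this decomposition decay geometrically, which makes the upper bounds independent of $\ell$. The lower bound for the variance comes from a biorthogonal system, built by filtering the first and the last factor. We truncate long products by functions which are superpositions of multiplicative ones, so that splitting still applies. The proof ends with Bernstein blocks and the compensated exponential of the martingale central limit theorem \cite{Br}. The non-Gaussian cases use declumping \cite{AGG} and cumulants on dependency graphs \cite{Ja}.

\section{Preliminaries and main results}\label{sec2}

Let $X^{(1)},\dots,X^{(d)}$ be jointly stationary real processes on $(\Omega,\cF,P)$, indexed by $t=0,1,\dots$ and bounded in absolute value by $D\ge2$. Constant factors can be taken out of \eqref{1.1} and the others can be rescaled. We therefore assume that each $X^{(i)}(0)$ is nonconstant and has second moment $1$. Let $\cF_{kl}\subset\cF$ be $\sigma$-algebras which increase with the interval $[k,l]$, and put
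\begin{align*}
\alpha(n)&=\sup\{|P(A\cap B)-P(A)P(B)|:\ k\ge0,\ A\in\cF_{-\infty,k},\ B\in\cF_{k+n,\infty}\},\\
\beta(n)&=\max_i\sup_t E|X^{(i)}(t)-E(X^{(i)}(t)|\cF_{t-n,t+n})|.
\end{align*}
The mixing assumption is that of \cite{Ki}: for some $\kappa>0$,
\begin{equation}\label{mix}
\alpha(n)+\beta(n)\le\kappa^{-1}e^{-\kappa n}.
\end{equation}
As explained there, it covers bounded functions of mixing Doeblin chains. It also covers H\"older observables of mixing subshifts of finite type, expanding maps and Axiom A attractors, taken with Gibbs measures.

For each $N$ we are given a number $\ell=\ell_N\ge1$, processes $X_1,\dots,X_\ell$ from this family (repetitions are allowed), and functions $q_1,\dots,q_\ell$ from $\{1,\dots,N\}$ to the nonnegative integers. All of them may depend on $N$. We assume that
\begin{equation}\label{q}
q_j(n+1)>q_j(n),\qquad q_{j+1}(n)-q_j(n)\ge g(n),
\end{equation}
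where $g\ge1$ is a fixed function with $g(n)/\ln n\to\infty$. We also need \emph{one} of the following two conditions:
\begin{gather}
\ell_N=o(N);\label{A}\\
\#\{(n,m):\ n\ne m,\ q_{\ell-k}(n)-q_{\ell-k'}(m)=t\}=o(N)\quad\text{for all fixed }k,k'\ge0,\ t\in\mathbb Z.\label{B}
\end{gather}

Let $S_N$ be given by \eqref{1.1}, and set
\[
Y_n=\prod_{j=1}^\ell X_j(q_j(n)),\qquad \bar a=\prod_{j=1}^\ell a_j,\qquad
\sigma_N^2=\frac1N\Var\sum_{\sqrt N<n\le N}Y_n .
\]
The first terms are left out of $\sigma_N$ because their factors are close in time. They do not affect the limit law, but for large $\ell$ their second moments can be very large. Next, set
\[
h(X)=E\big(X^2(0)\ln X^2(0)\big),\qquad s^2(X)=E\big(X^2(0)(\ln X^2(0)-h(X))^2\big).
\]
Thus $h(X)\ge0$, with equality exactly when $X=\pm1$, and $s(X)=0$ exactly when $|X|$ takes only one nonzero value. Finally, let
\[
h_N=\sum_{j=1}^\ell h(X_j),\qquad s_N^2=\sum_{j=1}^\ell s^2(X_j),\qquad \omega_N=|\ln N-h_N|+s_N,
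\]
and let $\Phi$ be the standard normal distribution function. All statements below also hold along subsequences.

\begin{theorem}\label{main}
Assume \eqref{mix}, \eqref{q} and one of \eqref{A}, \eqref{B}.
\begin{enumerate}
\item[(i)] If $h_N=O(\ln N)$, then $\sigma_N$ is bounded. In this case $\liminf\sigma_N>0$ provided $\ell_N\ge2$, and $\sigma_N\to1$ provided $\ell_N\to\infty$ and \eqref{B} holds.
\item[(ii)] If $h_N=O(\ln N)$ and $\omega_N\to\infty$, then for every real $\theta$,
\[
Ee^{\ii\theta S_N}-\exp\Big(-\frac{\theta^2\sigma_N^2}2\,\Phi\Big(\frac{\ln N-h_N}{s_N}\Big)\Big)\to0,
\]
where the argument of $\Phi$ is read as $\pm\infty$ when $s_N=0$.
\item[(iii)] If $\omega_N$ is bounded, then the laws of $S_N$ are tight and each of their limit points has an atom.
\item[(iv)] If $h_N/\ln N\to\infty$, then $S_N\to0$ in probability.
\end{enumerate}
In particular, if $\ell_N\ge2$ and $h_N=O(\ln N)$, then $S_N/\sigma_N\Rightarrow\cN(0,1)$ if and only if
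\begin{equation}\label{crit}
\frac{\ln N-h_N}{1+s_N}\to+\infty .
\end{equation}
\end{theorem}

Every subsequence has a further subsequence covered by (ii), (iii) or (iv). The last assertion follows from (i)--(iii), since \eqref{crit} means exactly that $\omega_N\to\infty$ and that the argument of $\Phi$ tends to $+\infty$.

For fixed $\ell$ conditions \eqref{A} and \eqref{crit} are automatic. The growth conditions of \cite{Ki} imply \eqref{q} after finitely many terms are dropped. So Theorem \ref{main} contains the asymptotic normality in Theorem 2.1 of \cite{Ki}; see Remark \ref{joint} concerning joint stationarity.

\begin{corollary}\label{ap}
Let $X_j=X$ and $q_j(n)=jn$ for all $j$, and let $\ell=\ell_N\to\infty$ at any speed. Write $h=h(X)$ and $s=s(X)$.
\begin{enumerate}
\item[(a)] If $s>0$ and $(\ln N-\ell h)/(s\sqrt\ell)\to x\in[-\infty,\infty]$, then $S_N\Rightarrow\cN(0,\Phi(x))$.
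\item[(b)] If $s=0$, then $S_N\Rightarrow\cN(0,1)$ if and only if $N\,P(X(0)\ne0)^\ell\to\infty$. In particular, this convergence always holds when $X=\pm1$.
\end{enumerate}
\end{corollary}

Indeed, \eqref{q} holds with $g(n)=n$, so only \eqref{B} has to be checked. If $k=k'$, the equation $(\ell-k)n-(\ell-k')m=t$ has no solution with $n\ne m$ once $\ell-k>|t|$. If $k\ne k'$, then $\gcd(\ell-k,\ell-k')\le|k-k'|$, and there are $O(1+N/\ell)$ solutions.

Past the threshold $S_N$ tends to zero, and one may hope that another normalization restores the normal law. The next result shows that in general it does not. Let $Y^*$ be a product of independent copies of $X_1(0),\dots,X_\ell(0)$, and let $Y_1^*,Y_2^*,\dots$ be independent copies of $Y^*$. For a process $X$ put $\varphi(\lambda)=\ln E|X(0)|^\lambda$ and $H(\lambda)=\lambda\varphi'(\lambda)-\varphi(\lambda)$. The function $H$ is nondecreasing on $(0,\infty)$, and $H(2)=h(X)$.

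\begin{theorem}\label{stable}
Assume \eqref{mix} and \eqref{q}. Let $X_j=X$ for all $j$, with $|X(0)|$ nonconstant, and let $\ell^{-1}\ln N\to H(\lambda)$ for some $\lambda\in(0,2)$. Suppose that for some $\eta\in(0,1/2)$ and all distinct $n,m\in[N^{1-\eta},N]$ the sets $\{q_j(n)\}_{j\le\ell}$ and $\{q_j(m)\}_{j\le\ell}$ have at most $(1-\eta)\ell$ common points. If $\ln B_N=\ell\varphi'(\lambda)+o(\ell)$ and $B_N^{-1}(\sum_{n\le N}Y_n^*-A_N)$ converges in distribution, then $B_N^{-1}(\sum_{n\le N}Y_n-A_N)$ converges to the same limit.
\end{theorem}

The overlap condition holds for $q_j(n)=jn$, where two such sets share at most $\ell/2$ points. Suppose that $X>0$, that $\ln X(0)$ is nonlattice, and that $N\sim e^{H(\lambda)\ell}$. By \cite{CM} (see Theorem 3 of \cite{Ka1} for this formulation), the independent sums converge to a totally skewed $\lambda$-stable law, with suitable $A_N$ and
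\[
B_N=e^{\ell\varphi'(\lambda)}\big(\lambda\sqrt{2\pi\varphi''(\lambda)\ell}\,\big)^{-1/\lambda}.
\]
Hence $\sum_{n\le N}X(n)X(2n)\cdots X(\ell n)$ has the same stable limit. By convergence of types, no centering and scaling gives it a nondegenerate normal limit.

Parts (i) and (iv) of Theorem \ref{main} are proved in Section \ref{sec3}, and part (ii) in Section \ref{sec4}. Part (iii) and Theorem \ref{stable} are proved in Section \ref{sec5}. Section \ref{sec6} shows that \eqref{A} is optimal and that finiteness of the family cannot be dropped.

\section{Splitting and second moment estimates}\label{sec3}

Below, $C$ and $c$ are positive constants independent of $N$, and $\Lambda$ denotes any quantity bounded by a fixed power of $\ln N$. A quantity is \emph{negligible} if it is $O(N^{-k})$ for every $k$, uniformly in the indices involved. We write $\simeq$ for equality up to a negligible term.

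Fix a small $\kappa'>0$. A complex random variable $U$ is \emph{located at the site} $t$, with constants $A,B\ge1$, if
\[
|U|\le A,\qquad E|U-E(U|\cF_{t-k,t+k})|\le Be^{-\kappa'k}\quad\text{for all }k\ge0.
\]
By \eqref{mix} this holds for $f(X_j(t))$ when $f$ is H\"older with a fixed exponent, and then $B$ is at most $C$ times one plus the H\"older constant. It also holds for linear combinations of the $X_j(t+i)-a_j$ with coefficients decaying exponentially in $|i|$. The following variant of Lemma 3.1 of \cite{Ki} has no term counting the factors.

\begin{lemma}\label{split}
Let $U_i$ be finitely many variables located at $t_i$ with constants $A_i,B$, and let each integer occur at most $M$ times among the $t_i$. If no $t_i$ lies in $(t,t+k)$, then
\[
\Big|E\prod_iU_i-E\prod_{t_i\le t}U_i\;E\prod_{t_i>t}U_i\Big|\le CMBe^{-ck}\prod_iA_i .
\]
\end{lemma}
\begin{proof}
Let $k_i$ be $[k/3]$ plus the distance from $t_i$ to $[t,t+k]$, and replace $U_i$ by $E(U_i|\cF_{t_i-k_i,t_i+k_i})$. Since $\sum_ie^{-\kappa'k_i}\le CMe^{-ck}$, the total error in $L^1$ is within the stated bound. The two new products are measurable with respect to $\cF_{-\infty,t+[k/3]}$ and $\cF_{t+k-[k/3],\infty}$. By the covariance inequality for $\alpha$-mixing \cite{IL}, their covariance is at most $16\alpha([k/3])\prod A_i$ in modulus.
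\end{proof}

Let $J$ be the set of $j\le\ell$ for which $|X_j(0)|$ is nonconstant, and let $r=|J|$. The other $X_j$ equal $\pm1$ and will be called \emph{signs}. Since the family is finite, $cr\le h_N\le Cr$, and there is $\rho\in(0,1)$ such that
\begin{equation}\label{rho}
|a_j|\le\rho,\qquad E|X_j(0)|\le\rho\ \text{ for }j\in J,\qquad |EX_j(t)X_k(t')|\notin(\rho,1).
\end{equation}
To see the last property, note that this expectation depends on $t,t'$ only through $t-t'$ and tends to $a_ja_k$ as $|t-t'|\to\infty$. For the same reason its modulus can equal $1$ only if $|t-t'|\le C$.

The next lemma handles the first summands, whose factors are too close to be split.

\begin{lemma}\label{small}
Let $c_0=(1-\rho)/8$. If $r\to\infty$, then with probability tending to one, $|Y_n|\le e^{-c_0r}$ for all $n\le\min(N,e^{c_0r})$.
\end{lemma}
\begin{proof}
We have $\ln|Y_n|\le\sum_{j\in J}(|X_j(q_j(n))|-1)$. This sum has mean at most $-8c_0r$ and, by Lemma \ref{split}, variance at most $Cr$. So $P(|Y_n|>e^{-c_0r})\le C/r$ for every $n$.

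For large $n$ we need a better bound. Put $k=\min(r,[c_1g(n)])$, and divide $J$ into $m=[r/k]$ groups of sizes between $k$ and $2k$. By Lemma \ref{split}, the product of the $|X_j(q_j(n))|$ over one group has expectation at most
\[
\rho^k+CkD^{2k}e^{-cg(n)}\le\rho^{k/2}\le e^{-4c_0k},
\]
provided $c_1$ is small and $k$ is large. H\"older's inequality gives $E|Y_n|^{1/m}\le e^{-4c_0k}$. As $r/m\le2k$, Markov's inequality yields $P(|Y_n|>e^{-c_0r})\le e^{-2c_0k}$. Thus for large $n_1$ the assertion fails with probability at most
\[
Cn_1/r+e^{-c_0r}+\sum_{n>n_1}e^{-2c_0[c_1g(n)]}.
\]
The series converges because $g(n)/\ln n\to\infty$. Let $r\to\infty$ and then $n_1\to\infty$.
\end{proof}

Since $|\bar a|\le\rho^r$, this proves Theorem \ref{main}(iv). \emph{From now on $r=O(\ln N)$.} Take $0<\delta\le c_0/(8\ln D)$, so that $\delta<1/4$. If $D^r\le N^{1/8}$, then $|Y_n|\le N^{1/8}$ for all $n$. Otherwise Lemma \ref{small} covers all $n\le N^\delta$. In both cases
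\begin{equation}\label{init}
N^{-1/2}\sum_{n\le N^\delta}(Y_n-\bar a)\to0\quad\text{in probability.}
\end{equation}
We may therefore restrict attention to $n>N^\delta$. Put $G=\min_{n>N^\delta}g(n)$, and choose integers $L$ and $m_N$ with
\[
L/\ln N\to\infty,\qquad m_N\to\infty,\qquad (m_N+1)L\le\min(G,\ln^2N).
\]
The products we meet have bounded $M$ and $\prod A_i\le CD^{Cr}\le N^C$. So the error in Lemma \ref{split} for a cut at a gap of length at least $L$ is $B$ times a negligible quantity. We use this in three forms.

\begin{itemize}
\item[(S1)] In a single cut, the left product may be replaced by a function of at most $N^C$ such products, provided its supremum and Lipschitz constant are at most $N^C$. Indeed, each of these products can be approximated as in the proof of Lemma \ref{split}.
\item[(S2)] The gaps of length at least $L$ divide the sites of a product into \emph{clusters}. If there are at most $N^C$ factors, repeated cuts show that the expectation factorizes over the clusters up to a negligible error.
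\item[(S3)] Two products as in (S2) whose sets of sites are at distance at least $L$ have negligible covariance, since no cluster meets both sets. Likewise, a joint cumulant of fixed order is negligible if its arguments fall into two groups separated in this way.
\end{itemize}

For an index $b=(n,j)$ put
\[
t_b=q_j(n),\qquad W_b=\prod_{i<j}X_i(q_i(n)),\qquad \xi_b=a_{j+1}\cdots a_\ell\,(X_j(t_b)-a_j).
\]
Telescoping gives
\begin{equation}\label{tel}
Y_n-\bar a=\sum_{j=1}^\ell W_{(n,j)}\xi_{(n,j)}.
\end{equation}
Signs disappear from $W_b^2$, so $EW_b^2\simeq1$ by (S2). Let $R_{bb'}=E\xi_b\xi_{b'}$. For $b=(n,j)$ and $b'=(m,k)$, Lemma \ref{split} and the injectivity of each $q_k$ give
\begin{equation}\label{R}
|R_{bb'}|\le C\rho^{2\ell-j-k}e^{-c|t_b-t_{b'}|},\qquad \sum_{b'}|R_{bb'}|\le C\rho^{\ell-j}.
\end{equation}

\begin{lemma}\label{upper}
{\rm(a)} Let $f=f_N$ have bounded Lipschitz constant and $f(0)=0$. For any set $\cB$ of indices,
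\[
E\Big(\sum_{b\in\cB}f(W_b)\xi_b\Big)^2\simeq\sum_{b,b'\in\cB}R_{bb'}Ef(W_b)f(W_{b'})\le C\sum_{b=(n,j)\in\cB}\rho^{\ell-j}Ef^2(W_b).
\]
{\rm(b)} For $J'\subset J$ let $Y_n(J')=\prod_{j\in J'}|X_j(q_j(n))|$ and $a(J')=\prod_{j\in J'}E|X_j(0)|$. Given $J',J''\subset J$, there are $\gamma_{nm}\ge0$ such that, up to a negligible term,
\[
EY_n(J')Y_m(J'')\le a(J')a(J'')+\gamma_{nm},
\]
and $\sum_m\gamma_{nm}^\theta\le C_\theta$ for all $n$ and all $\theta\in(0,1]$.
\end{lemma}
\begin{proof}
Let $t_b\le t_{b'}$. If $t_{b'}-t_b\le G/2$, all sites of $W_b$ and $W_{b'}$ are at most $t_b-G/2$. Then (S1) gives
\[
Ef(W_b)f(W_{b'})\xi_b\xi_{b'}\simeq R_{bb'}Ef(W_b)f(W_{b'}).
\]
Otherwise a cut just before $t_{b'}$ shows that both sides are negligible, since $E\xi_{b'}=0$. The errors carry the factor $\rho^{2\ell-j-k}$, so their sum is negligible however large $\ell$ is. The inequality in (a) follows from \eqref{R} and $2|xy|\le x^2+y^2$.

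For (b), decompose $Y_n(J')$ and $Y_m(J'')$ as in \eqref{tel} and make the same cuts. This gives the bound with
\[
\gamma_{nm}=C\sum_{j\in J',\,k\in J''}\rho^{\#\{i\in J':\,i>j\}+\#\{i\in J'':\,i>k\}}e^{-c|q_j(n)-q_k(m)|}.
\]
The last assertion follows from the subadditivity of $x\mapsto x^\theta$.
\end{proof}

By \eqref{init} and Lemma \ref{upper}(a), the terms with $n\le\sqrt N$ contribute $o(1)$ in probability to $S_N$. For the rest of the proof of Theorem \ref{main}, $n$ and $m$ range over $(\sqrt N,N]$. By \eqref{tel} we have $EY_n\simeq\bar a$, and so
\begin{equation}\label{var}
\sigma_N^2\simeq\frac1N\sum_{b,b'}R_{bb'}EW_bW_{b'}\le C.
\end{equation}
Under \eqref{B} the terms with $b\ne b'$ contribute $o(1)$, by \eqref{R} and dominated convergence; note that $|t_b-t_{b'}|\ge G$ if $n=m$ and $b\ne b'$. The diagonal terms contribute
\[
\sum_ja_{j+1}^2\cdots a_\ell^2(1-a_j^2)+o(1)=1-\bar a^2+o(1),
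\]
which tends to $1$ if $\ell\to\infty$. The next lemma completes the proof of Theorem \ref{main}(i).

\begin{lemma}\label{lower}
If $\ell\ge2$, then $\sigma_N\ge c$ for all large $N$.
\end{lemma}
\begin{proof}
Let $X$ belong to the family, and let $R(k)$, $k\in\mathbb Z$, be its covariance function. The series $F(z)=\sum_kR(k)z^k$ is holomorphic near the unit circle and is not identically zero. Let $Q(z)=\prod(1-z/z_i)$, where $z_i$ runs over the zeros of $F$ on the circle, with multiplicities. Then $Q/F=\sum_iy_iz^i$ is holomorphic near the circle. Its coefficients are real and decay exponentially, and
\begin{equation}\label{filter}
\sum_iy_iR(k-i)=\begin{cases}1,&k=0,\\0,&k<0.\end{cases}
\end{equation}
Let $y_i$ and $y_i'$ be these coefficients for $X_1$ and $X_\ell$. Set
\[
U_n=\sum_{|i|\le L}y_i\big(X_1(q_1(n)-i)-a_1\big),\qquad
U'_n=\sum_{|i|\le L}y'_i\big(X_\ell(q_\ell(n)+i)-a_\ell\big).
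\]
These variables are centered and are located at $q_1(n)$ and $q_\ell(n)$ with bounded constants. Put $M_n=\prod_{1<j<\ell}X_j(q_j(n))$ and $Y_n^\dagger=U_nM_nU_n'$. We claim that $EY_n^\dagger Y_m\simeq1$ if $m=n$, and $EY_n^\dagger Y_m\simeq0$ otherwise.

For $m=n$, two cuts and \eqref{filter} reduce the claim to $EM_n^2\simeq1$. Let $m<n$. If $q_\ell(n)-q_\ell(m)\le G/2$, a cut just before $q_\ell(m)$ splits off $EU_n'X_\ell(q_\ell(m))$, which is negligible by \eqref{filter}. Otherwise a cut splits off $EU_n'=0$. For $m>n$ the same argument applies at the left end, with $U_n$ in place of $U_n'$.

Also $EY_n^\dagger\simeq0$, so $\Cov(\sum Y_n,\sum Y_n^\dagger)=N+o(N)$. As in Lemma \ref{upper},
\[
E\Big(\sum_nY_n^\dagger\Big)^2\simeq\sum_{n,m}E(U_nM_nU_mM_m)\,EU_n'U_m'\le CN.
\]
The lemma follows from the Cauchy--Schwarz inequality.
\end{proof}

\section{Truncation, blocks and characteristic functions}\label{sec4}

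Here we prove Theorem \ref{main}(ii). Passing to a subsequence, we may assume that $\sigma_N\to\sigma$, $(h_N-\ln N)/\omega_N\to x_0$ and $s_N/\omega_N\to s_0$, where $|x_0|+s_0=1$. The law $\mu=\cN(x_0,s_0^2)$ has no atom at $0$, and
\[
\tau:=\mu(-\infty,0)=\lim\Phi\big((\ln N-h_N)/s_N\big).
\]
We must show that $S_N\Rightarrow\cN(0,\tau\sigma^2)$. Put
\[
\zeta(w)=\frac{\ln w^2-\ln N}{\omega_N},\qquad \psi(u)=\prod_{j=1}^\ell E\big(X_j^2(0)|X_j(0)|^{\ii u}\big).
\]
Expressions such as $w|w|^{\ii u}$ and $w\chi(\zeta(w))$ are taken to be $0$ at $w=0$.

Under the measure $(Y^*)^2dP$, the variable $\ln (Y^*)^2$ has mean $h_N$ and variance $s_N^2$. It is a sum of independent terms whose laws belong to a fixed finite set. So the law of $\zeta(Y^*)$ under this measure tends to $\mu$, by the central limit theorem if $s_0>0$ and by Chebyshev's inequality if $s_0=0$.

Fix $K$, and let $\cB$ be the set of indices $(n,j)$ with $j>\ell-K$. For $b\in\cB$ and $|u|\le1$, (S2) gives $EW_b^2|W_b|^{\ii u}=\psi(u)+O(K|u|)+o(1)$. By L\'evy's continuity theorem,
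\begin{equation}\label{tilt}
E\big(W_b^2f(\zeta(W_b))\big)\to\int f\,d\mu\quad\text{uniformly in }b\in\cB
\end{equation}
for every bounded continuous $f$.

Fix $\ve\in(0,1)$. Choose $\eta>0$ and smooth functions $\chi,\chi_1,\chi_2\ge0$ with sum $1$ such that $\chi$ has compact support in $(-\infty,-\eta)$, $\chi_2=0$ on $(-\infty,\eta]$, $\chi_2=1$ on $[2\eta,\infty)$, and $\int\chi_1d\mu\le\ve^2$. Then $\tau_\chi=\int\chi^2d\mu$ lies in $[\tau-2\ve^2,\tau]$. Set
\[
V_b=W_b\chi(\zeta(W_b)),\qquad T=N^{-1/2}\sum_{b\in\cB}V_b\xi_b .
\]
By Chebyshev's inequality, the probability that $\chi_2(\zeta(W_b))\ne0$ for some $b\in\cB$ is at most $2Ke^{-\eta\omega_N}\to0$. Lemma \ref{upper}(a) and \eqref{tilt} control the terms with $\chi_1$ and the indices outside $\cB$. We obtain
\begin{equation}\label{ST}
\limsup_N|Ee^{\ii\theta S_N}-Ee^{\ii\theta T}|\le C|\theta|(\rho^{K/2}+\ve),
\end{equation}
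with $C$ independent of $K$ and $\ve$. In the estimates for $T$ below, constants may depend on $K$ and $\chi$.

\begin{lemma}\label{near}
If $\cP\subset\cB^2$ and $|\cP|\le N\Lambda$, then $\sum_{(b,b')\in\cP}EV_b^2V_{b'}^2=o(N^2)$.
\end{lemma}
\begin{proof}
If $D^r\le N^{1/8}$, each term is at most $\sqrt N$. Otherwise $\rho^r\le N^{-c}$. We have $|V_b|\le|W_b|$ and $V_b^2\le Ne^{-\eta\omega_N}$. By Lemma \ref{upper}(b), the sum is therefore at most
\[
Ne^{-\eta\omega_N}\sum_{\cP}E|W_bW_{b'}|\le Ne^{-\eta\omega_N}\big(N\Lambda\rho^{2r-2K}+CN\big)=o(N^2).\qedhere
\]
\end{proof}

The main step is a law of large numbers for the conditional variance of $T$. This is the only place in the proof of (ii) where \eqref{A} or \eqref{B} is used. Fix $K_1$. Under \eqref{A}, let $\cE$ be the set of pairs $e=(b,b')\in\cB^2$ with $|t_b-t_{b'}|\le K_1$. If \eqref{B} is assumed instead, let $\cE$ be the set of pairs $(b,b)$, $b\in\cB$; this omits only $o(N)$ of the previous pairs. In both cases each $n$ occurs in boundedly many pairs. Write $V_e=V_bV_{b'}$ and $W_e=W_bW_{b'}$.

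\begin{lemma}\label{lln}
Uniformly in $e\in\cE$ we have $EV_e=\tau_\chi EW_e+o(1)$. Moreover,
\[
\sum_{e,e'\in\cE}|\Cov(V_e,V_{e'})|=o(N^2).
\]
\end{lemma}
\begin{proof}
In the second definition of $\cE$ the signs cancel in $V_e$ and $W_e$, and we delete them from all products. So in both cases only $o(N)$ values of $j$ are involved. Since each $q_j$ is injective, each integer is a site of $W_e$ for only $o(N)$ pairs $e$, uniformly in that integer.

By Fourier inversion, $\chi(\zeta(w))=\int|w|^{\ii u}\nu(du)$, where the complex measure $\nu=\nu_N$ has bounded total variation and $\int|u|\,|\nu|(du)=O(1/\omega_N)$. Hence
\begin{equation}\label{mellin}
V_e=\iint P_e(u,v)\,\nu(du)\nu(dv),\qquad P_e(u,v)=W_b|W_b|^{\ii u}\,W_{b'}|W_{b'}|^{\ii v}.
\end{equation}
The variable $P_e(u,v)$ is again a product of located variables, and $|P_e|=|W_e|$.

Call a factor of $W_b$ and a factor of $W_{b'}$ \emph{twins} if they coincide a.s.\ up to a constant sign. Call a factor \emph{free} if it has no twin. Twins are at bounded distance, so they lie in the same cluster. We shall multiply at most four $W$'s. The sites of each are at least $G>6L$ apart, so a cluster contains at most one factor of each and has diameter less than $3L$.

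Let $Z_{\cC}$ be the part of $P_e$ in a cluster $\cC$. It is empty, or a pair of twins, or consists of one or two free factors. Always $E|Z_\cC|\le1$, and $EZ_\cC$ is Lipschitz in $(u,v)$ because $x\ln|x|$ is bounded on $[-D,D]$. By \eqref{rho} there are $u_0>0$ and $\rho_1<1$ such that
\begin{equation}\label{contr}
|EZ_\cC|\le\rho_1\quad\text{if $\cC$ contains a free factor and }|u|,|v|\le u_0.
\end{equation}

\emph{The mean.} Let $F$ be the number of free factors, and let $|u|,|v|\le u_0$. Apply (S2) to $P_e$. The twins contribute, up to a fixed sign, the product defining $\psi(u+v)$ with at most $F+K$ nontrivial factors omitted. There are between $F/2$ and $F$ other clusters, and they satisfy \eqref{contr}. Changing one factor at a time, we get
\[
|EP_e(u,v)-\psi(u+v)EW_e|\le C(F+K)\rho_1^{F/2-1}(|u|+|v|)+o(1)\le C(|u|+|v|)+o(1).
\]
For other $(u,v)$ the left side is bounded, and $|\nu|\{|u|>u_0\}\to0$. Since
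\[
\iint\psi(u+v)\,\nu(du)\nu(dv)=E\big((Y^*)^2\chi^2(\zeta(Y^*))\big)\to\tau_\chi,
\]
the first assertion follows from \eqref{mellin}.

\emph{The covariances.} Call $e$ and $e'$ \emph{close} if a factor of $W_e$ and a factor of $W_{e'}$, neither of them a sign, have sites within distance $3L$. There are at most $N\Lambda$ close pairs. Since $2|V_bV_{b'}|\le V_b^2+V_{b'}^2$, they contribute $o(N^2)$ by Lemma \ref{near}.

Suppose that $e$ and $e'$ are not close. By (S3), $E|W_eW_{e'}|\le2$. So $\Cov(V_e,V_{e'})$ is bounded, and in its representation by \eqref{mellin} we may restrict all four variables to $[-u_0,u_0]$ at the cost of $o(1)$. Here the covariance of complex variables is understood to be bilinear. Take the clusters of $P_eP_{e'}$, and let $Z'_\cC$ be the part of $P_{e'}$ in $\cC$. By (S2),
\begin{equation}\label{cov}
\Cov(P_e,P_{e'})\simeq\prod_\cC E(Z_\cC Z'_\cC)-\prod_\cC EZ_\cC\,EZ'_\cC .
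\end{equation}
In each cluster one of $Z_\cC,Z'_\cC$ consists of signs only or is empty. Hence all factors in \eqref{cov} have modulus at most $1$.

Fix a large $K_2$. For each $e$ select $K_2$ of its free factors, or all of them if there are fewer. Mark the sites of $W_e$ within distance $3L$ of a selected factor; there are at most $2K_2$ of them. Call $(e,e')$ \emph{good} if $e,e'$ are not close and no marked site of either is within distance $K_2$ of a site of the other. By the first paragraph of the proof, only $o(N^2)$ pairs are not good. For a good pair and a cluster containing a selected factor, the sites of $Z_\cC$ are more than $K_2$ away from those of $Z'_\cC$. Cutting at the gaps longer than $K_2$ gives
\begin{equation}\label{loc}
|\Cov(Z_\cC,Z'_\cC)|\le Ce^{-cK_2}.
\end{equation}

If $e$ or $e'$ has at least $K_2$ free factors, then at least $K_2/2$ clusters contain selected factors. By \eqref{contr} and \eqref{loc}, both products in \eqref{cov} are then $O(e^{-cK_2})$. Otherwise all free factors are selected. In a cluster without selected factors, one of $Z_\cC,Z'_\cC$ is then empty or a pair of twin signs. It is therefore constant, and $\Cov(Z_\cC,Z'_\cC)=0$. So in this case \eqref{cov} is $O(K_2e^{-cK_2})$ by \eqref{loc}.

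Altogether $\limsup_NN^{-2}\sum_{e,e'}|\Cov(V_e,V_{e'})|\le CK_2e^{-cK_2}$, and we let $K_2\to\infty$.
\end{proof}

\begin{remark}\label{joint}
Joint stationarity is used only for the last property in \eqref{rho}, and hence only in Lemma \ref{lln}. For bounded $\ell$ it suffices that each $X_j$ be stationary. Indeed, then $\mu$ is the unit mass at $-1$, the $W_b$ are bounded, and $E(V_b-\chi(-1)W_b)^2\to0$ by \eqref{tilt}. The lemma follows because all but $N\Lambda$ of the covariances $\Cov(W_e,W_{e'})$ are negligible.
\end{remark}

Now divide the time axis periodically into blocks of length $m_NL$ separated by gaps of length $L$. Choose the shift so that at most $|\cB|/(m_N+1)$ indices $b\in\cB$ have $t_b$ in a gap. By Lemma \ref{upper}(a), these indices contribute $o(1)$ in $L^2$ to $T$. Group the other indices by block into nonempty sets $\cB_1,\dots,\cB_{k_N}$, ordered in time. Put
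\[
T_k=\frac1{\sqrt N}\sum_{b\in\cB_k}V_b\xi_b,\qquad
\Sigma_k=\frac1N\sum_{b,b'\in\cB_k}R_{bb'}V_bV_{b'}\ge0,\qquad \Sigma=\sum_k\Sigma_k .
\]
By \eqref{R}, the pairs with $|t_b-t_{b'}|>K_1$ contribute $O(e^{-cK_1})$ both to $\Sigma$ in $L^1$ and to \eqref{var}. Apply Lemma \ref{lln} to the other pairs, and let $K_1\to\infty$. This gives
\[
E\Big|\Sigma-\frac{\tau_\chi}N\sum_{b,b'\in\cB}R_{bb'}EW_bW_{b'}\Big|\to0 .
\]
By \eqref{R} and \eqref{var}, after passing to a further subsequence we may assume that
\begin{equation}\label{z}
E|\Sigma-z|\to0\quad\text{for a constant }z\ge0\text{ with }|z-\tau\sigma^2|\le C(\rho^K+\ve^2),
\end{equation}
where $C$ does not depend on $K$ or $\ve$.

If the $k$th block begins at $t$, then all sites of the earlier $T_i$, and all sites of the $W_b$ with $b\in\cB_k$, are at most $t-L$. This is because $G\ge(m_N+1)L$. So (S1) separates all these variables from the $\xi_b$, $b\in\cB_k$.

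A cut at the largest gap shows that a fourth joint cumulant of the $\xi_b$ decays exponentially in the diameter of its sites. Hence $E(\sum v_b\xi_b)^4\le C(\sum v_b^2)^2$ for all real numbers $v_b$, $b\in\cB$. Expanding $T_k^4$ and using (S1) and Lemma \ref{near}, we get
\[
\sum_kE(T_k^4+\Sigma_k^2)\le\frac C{N^2}\sum_k\sum_{b,b'\in\cB_k}EV_b^2V_{b'}^2+o(1)\to0 .
\]
Since $\sum_kE(T_k^2+\Sigma_k)\le C$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{third}
\sum_kE\big(|T_k|^3+\Sigma_k^{3/2}\big)\to0 .
\end{equation}

Let $z_k=\min(z,\Sigma_1+\dots+\Sigma_k)$ and $\Delta_k=z_k-z_{k-1}$, so that $0\le\Delta_k\le\min(z,\Sigma_k)$. The variables
\[
F_k=\exp\big(\ii\theta(T_1+\dots+T_k)+\theta^2z_k/2\big),\qquad F_0=1,
\]
are uniformly bounded. By Taylor's formula,
\[
F_k-F_{k-1}=F_{k-1}\Big(\ii\theta T_k-\frac{\theta^2}2(T_k^2-\Sigma_k)\Big)+O\big(\Sigma_k-\Delta_k+|T_k|^3+\Sigma_k^{3/2}\big).
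\]
By (S1), the first term on the right has negligible expectation. Also $\sum_k(\Sigma_k-\Delta_k)=(\Sigma-z)^+$. Thus \eqref{z} and \eqref{third} give $EF_{k_N}\to1$. Since $z_{k_N}\to z$ in probability, $Ee^{\ii\theta T}\to e^{-\theta^2z/2}$. Combine this with \eqref{ST} and \eqref{z}, and let $K\to\infty$ and $\ve\to0$. Theorem \ref{main}(ii) follows. \qed

\section{The non-Gaussian cases}\label{sec5}

Call $n$ and $m$ \emph{neighbors} if $|q_j(n)-q_k(m)|<L$ for some $j,k\in J$. Each $n$ has at most $\Lambda$ neighbors. Recall that the $k$th cumulant of a sum $\sum Z_n$ is the sum of the joint cumulants of all tuples $(Z_{n_1},\dots,Z_{n_k})$. Each joint cumulant equals $EZ_{n_1}\cdots Z_{n_k}$ plus a fixed linear combination of products of two or more moments.

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Here $h_N=\ln N+O(1)$, and tightness follows from Section \ref{sec3}. Let $J_0=\{j\in J:\ s(X_j)=0\}$. Since $s_N$ is bounded, so is $|J\setminus J_0|$. For $j\in J_0$ we have $X_j^2\in\{0,1/p_j\}$ and $h(X_j)=-\ln p_j$, where $p_j=P(X_j(0)\ne0)$. Therefore $p=\prod_{j\in J_0}p_j$ satisfies $c\le Np\le C$. The variable $I_n=\sqrt p\,Y_n(J_0)$ is an indicator, and $Y_n=0$ when $I_n=0$. By (S2) and Lemma \ref{upper}(b),
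\begin{equation}\label{II}
EI_n\simeq p,\qquad EI_nI_m\le2p^2+p\gamma_{nm}.
\end{equation}
On the event that all $I_n$ vanish, $N^{-1/2}\sum_{n>\sqrt N}(Y_n-\bar a)$ equals a nonrandom number. This number is bounded, since $|\bar a|\le\sqrt p$. So it suffices to bound the probability of this event away from zero.

Fix $K$, and put
\[
\tilde I_n=I_n\prod_{m<n:\ \gamma_{nm}>1/K}(1-I_m),\qquad \tilde I=\sum_n\tilde I_n .
\]
Looking at the least $n$ with $I_n=1$, we see that $\tilde I=0$ exactly when all $I_n$ vanish. The product has at most $CK$ factors, and for large $N$ they correspond to neighbors of $n$. Link two indices if their distance in the neighbor graph is at most $3$. By (S3), the joint cumulant of $\tilde I_{n_1},\dots,\tilde I_{n_k}$ is negligible unless the tuple is connected by links.

There are at most $N\Lambda$ connected tuples. In their cumulants the products of two or more moments are $O(p^2)$, and so contribute $o(1)$ in total. The full moments of the constant tuples add up to $E\tilde I$. Consider a nonconstant tuple whose largest entry is, say, $n_1$. Its full moment vanishes unless $\gamma_{n_1n_i}\le1/K$ for all $n_i<n_1$. In that case \eqref{II} bounds it by
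\[
2p^2+p\min_{i\ge2}\gamma_{n_1n_i}\le2p^2+pK^{-1/k}\prod_{i=2}^k\gamma_{n_1n_i}^{1/k}.
\]
Summing with the help of Lemma \ref{upper}(b), we find that the $k$th cumulant of $\tilde I$ differs from $E\tilde I$ by at most $C_kK^{-1/k}+o(1)$, where $C_k$ does not depend on $K$.

Now let $K=K_N\to\infty$ so slowly that this difference tends to zero for every $k$. Since $E\tilde I\le Np+o(1)$, the method of moments shows that all limit laws of $\tilde I$ are Poisson with parameter at most $C$. Hence $\liminf P(\tilde I=0)\ge e^{-C}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}]
Since $|X(0)|$ is nonconstant, $H(\lambda)>0$, and $r=\ell$ is of order $\ln N$. The process $\tilde X=|X|^{\lambda/2}e^{-\varphi(\lambda)/2}$ is nonconstant, has second moment $1$, and satisfies \eqref{mix} with another $\kappa$. Let $\tilde Y_n=\prod_j\tilde X(q_j(n))$. The assumptions give $B_N^\lambda=N^{1+o(1)}e^{\ell\varphi(\lambda)}$, and so
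\begin{equation}\label{scale}
|Y_n/B_N|^{\lambda/2}=N^{-1/2+o(1)}\tilde Y_n .
\end{equation}
By Lemma \ref{small} applied to $\tilde X$, we have $B_N^{-1}\sum_{n\le N^\delta}|Y_n|\to0$ in probability if $\delta$ is small enough. The same holds for the $Y_n^*$, by Markov's inequality with exponent $\lambda/2$. From now on $n>N^\delta$.

Fix $M>0$ and an even smooth function $0\le\chi\le1$ which equals $1$ on $[-1,1]$ and $0$ outside $[-2,2]$. Let $f(x)=x\chi(x/M)$ and $f_1(x)=1-\chi(2x/M)$. Put $Z_n=f(Y_n/B_N)$ and $Z_n^*=f(Y_n^*/B_N)$. Both $e^{-y/2}f(e^y)$ and $e^{-y/2}f_1(e^y)$ are Schwartz functions of $y$. So there are Schwartz functions $\hat f,\hat f_1$ with
\[
f(x)=\int\sgn(x)|x|^{1/2+\ii u}\hat f(u)\,du,\qquad f_1(x)=\int|x|^{1/2+\ii u}\hat f_1(u)\,du.
\]
The kernels are multiplicative in $x$, and they are $\frac12$-H\"older with constant $C(1+|u|)$. We can therefore apply (S2) and (S3) under the integrals. It follows that $EZ_n^k\simeq E(Z_n^*)^k$ for every $k$, and that $Ef_1(Y_n/B_N)\simeq Ef_1(Y^*/B_N)$. It also follows that a joint cumulant of the $Z_n$ is negligible unless its indices are connected in the neighbor graph.

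The equality $\tilde X(0)=\tilde X(t)$ a.s.\ with $t>0$ would make $\tilde X$ periodic, which contradicts mixing. So by \eqref{rho}, applied to $\tilde X$, a cluster of $\tilde Y_n\tilde Y_m$ has expectation at most $\rho<1$ unless it consists of a common site, in which case its expectation is $1$. Now use $|f(x)|\le C|x|^{\lambda/2}$, \eqref{scale} and the overlap condition. For distinct $n,m\ge N^{1-\eta}$ we get
\begin{equation}\label{gain}
E|Z_nZ_m|+E|Z_n|\,E|Z_m|\le N^{-1+o(1)}\rho^{\eta\ell}\le N^{-1-c}.
\end{equation}
The $Z_n$ are bounded, so by \eqref{gain} every nonconstant tuple of such indices has joint cumulant $O(N^{-1-c})$. There are at most $N\Lambda$ connected tuples. Hence each cumulant of $\sum_{n\ge N^{1-\eta}}Z_n$ differs by $o(1)$ from that of $\sum_{n\ge N^{1-\eta}}Z_n^*$.

The array $Y_n^*/B_N$ is infinitesimal. By the classical convergence criterion \cite[\S25]{GK}, our hypothesis implies that $N\Var Z_1^*=O(1)$ for each $M$, and that
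\begin{equation}\label{tail}
\lim_{M\to\infty}\limsup_NNP(|Y^*|>MB_N/2)=0 .
\end{equation}
The centered sums of the $Z_n^*$ thus have uniformly bounded exponential moments, so their limit laws are determined by their moments. The terms with $N^\delta<n<N^{1-\eta}$ have total variance $O(N^{-\eta}\Lambda)$ in both models, and their means agree up to a negligible error. The method of moments now gives
\[
E\exp\Big(\ii\theta\sum_nZ_n\Big)-E\exp\Big(\ii\theta\sum_nZ_n^*\Big)\to0 .
\]
Finally, $P(Z_n\ne Y_n/B_N)\le Ef_1(Y_n/B_N)$, which is at most $P(|Y^*|>MB_N/2)$ plus a negligible term. By \eqref{tail}, letting $M\to\infty$ removes the truncation in both models.
\end{proof}

\section{Concluding remarks}\label{sec6}

Condition \eqref{A} cannot be relaxed to $\ell\le3\ve N$ for any $\ve\in(0,1)$. Let the $X(t)$ be independent signs with mean $a\in(0,1)$, so that $h_N=s_N=0$ and \eqref{crit} holds. Put $M=[\ve N]$, $\ell=3M$, $z_i=2iN$ and $z^*=z_{2M}+N$. For $n\le M$ let $q_1(n)<\dots<q_\ell(n)$ be the $\ell$ smallest elements of the set $\{z_i:\ i>2n\}$, to which $z^*$ is added when $n$ is even. For each $n>M$ use new sites, $N$ apart and to the right of all previous ones. Since $q_j(n)\in[z_{2n+j-1},z_{2n+j}]$ for $n\le M$, condition \eqref{q} holds with $g(n)=n$.

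For $n<M$ we have $Y_{n+1}=Y_nX(z^*)\eta_n$. Here the $\eta_n$ are signs, independent of each other and of $X(z^*)$, with means alternating between $a^3$ and $a^5$. Given $X(z^*)=\pm1$, the sequence $Y_n/Y_1$ is a two-state Markov chain with positive transition probabilities of period two in $n$. So $M^{-1/2}\sum_{n\le M}Y_n/Y_1$ is conditionally asymptotically normal with variance
\[
v_\pm=1+2\sum_{k\ge1}(\pm1)^kc_k,\qquad c_k=\tfrac12\big(E\eta_1\cdots\eta_k+E\eta_2\cdots\eta_{k+1}\big)>0.
\]
The summands with $n>M$ are independent of these and of each other. Hence $|S_N|$ converges in law to the modulus of a proper mixture of two centered normal laws, with the different variances $\ve v_\pm+1-\ve$. Thus Theorem \ref{main}(ii) fails.

Nor can finiteness of the family be replaced by uniform bounds on $D$, $\kappa$ and the variances. Take $\ell=[\sqrt N]$ and $q_j(n)=(n+j)^2$, and define $p$ by $p^\ell=N^{-3/4}$. Let the $X(t)$ be independent, equal to $\pm p^{-1/2}$ with probability $p/2$ each and to $0$ otherwise. Then $h_N=\frac34\ln N$, $s_N=0$ and $\sigma_N\to1$, so \eqref{crit} holds. But if $n>1$ is the least index with $Y_n\ne0$, then $X(n^2)=0$. Therefore $P(S_N\ne0)\le(1+N(1-p))p^\ell\to0$.

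Theorem \ref{main} settles when SPLIT holds in its own normalization. For other normalizations we have treated only the setting of Theorem \ref{stable}. When the sets $\{q_j(n)\}_{j\le\ell}$ overlap heavily, large summands can occur in clusters, and we leave open the description of the resulting limit laws beyond the threshold.

\end{document}
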